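\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\alts}{\mathcal A}
\newcommand{\ags}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\bexc}{\overline{\mathsf{exc}}}
\newcommand{\bSW}{\overline{\mathsf{SW}}}
\newcommand{\Ud}{U^{\mathrm{det}}}
\newcommand{\Ur}{U^{\mathrm{rand}}}

\title{Tight Trade-offs Between Metric and Utilitarian Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gkatzelis, Latifian, and Shah showed that one voting rule over $m$ alternatives can have low distortion in both the metric and the utilitarian model. They obtained the pair of guarantees $(9+\varepsilon,\,O(m^2/\varepsilon))$ deterministically and $(3+\varepsilon,\,O(\sqrt m\log m/\varepsilon))$ with randomization. We ask how small the utilitarian distortion can be under a given bound on the metric distortion, and give answers that are tight up to absolute constants for every ballot length.

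For deterministic rules we determine the entire trade-off. With full rankings, metric distortion $3+\varepsilon$ costs utilitarian distortion $\Theta(m^2/\varepsilon)$ for $2^{-m/2}\le\varepsilon\le1$, and the optimal metric distortion $3$ costs $\Theta(m2^m)$. For randomized rules that see each agent's top $t$ alternatives, metric distortion $D$ costs
\[
\Theta\left(\frac{m}{\sqrt t}+\frac{(m/t)^{3/2}}{\sqrt D}\right)
\]
for every $1\le t\le m$ and every $D\ge 3-t/(120m)$. In particular, a randomized rule can be asymptotically optimal in both models if and only if $t=\Omega(m)$.
\end{abstract}

\section{Introduction}

A voting rule chooses among $m$ alternatives after seeing how the agents order them, but the quality of its choice depends on how strongly they feel. Its \emph{distortion}~\cite{PR06} is the factor that it loses, in the worst case, by not knowing these intensities. Two models of the hidden information are standard.

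\medskip
$\bullet$ In the \emph{utilitarian} model, each agent divides one unit of utility among the alternatives, and the rule should maximize total utility. The optimal distortion is $\Theta(m^2)$ for deterministic rules and $\Theta(\sqrt m)$ for randomized ones.

\medskip
$\bullet$ In the \emph{metric} model, agents and alternatives are points of a metric space, and the rule should minimize total distance. The optimal distortion is $3$ for deterministic rules, and it lies between $2.1126$ and $2.1248$ for randomized ones.

\medskip
Gkatzelis, Latifian, and Shah~\cite{GLS23} showed that a designer need not know which model applies. Their deterministic rule has metric distortion $9+\varepsilon$ and utilitarian distortion $O(m^2/\varepsilon)$, and their randomized rule achieves $3+\varepsilon$ and $O(\sqrt m\log m/\varepsilon)$. They asked how far the constant $9$ can be lowered, and what the tight randomized bounds are when agents rank only their top $t$ alternatives.

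We answer both questions by studying the trade-off itself: given a budget $D$ for the metric distortion, how small can the utilitarian distortion be?

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\toprule
Rules & Gkatzelis et al.~\cite{GLS23} & This paper\\
\midrule
Deterministic, full rankings & $\big(9+\varepsilon,\ O(m^2/\varepsilon)\big)$ & $\big(3+\varepsilon,\ \Theta(m^2/\varepsilon)\big)$, $2^{-m/2}\le\varepsilon\le1$\\
 & $\big(3,\ \Omega(m^{5/2})\big)$ & $\big(3,\ \Theta(m2^m)\big)$\\
Deterministic, top-$t$ & $\big(\Theta(s),\ O(m^2)\big)$ & $\big(2s+1+\varepsilon,\ \Theta(m^2+\frac{mst}{1+\varepsilon})\big)$, $\varepsilon\ge0$\\
\midrule
Randomized, full rankings & $\big(3+\varepsilon,\ O(\sqrt m\log m/\varepsilon)\big)$ & $\big(3-\frac1{120},\ \Theta(\sqrt m)\big)$\\
Randomized, top-$t$ & $\big(3,\ O(m^{3/2})\big)$ & $\big(3-\frac{t}{120m},\ \Theta(\frac m{\sqrt t}+(\frac mt)^{3/2})\big)$\\
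 & $\big(O(\frac mt),\ O(\frac{m^{3/2}\log(2t)}{t})\big)$ & $\big(D,\ \Theta(\frac m{\sqrt t}+\frac{(m/t)^{3/2}}{\sqrt D})\big)$, $D\ge3$\\
\bottomrule
\end{tabular}
\caption{Pairs (metric distortion, utilitarian distortion), with $s=m-t\ge2$. Each utilitarian bound in the last column is the best possible under the metric bound next to it.}
\label{tab}
\end{table}

\subsection{Our Results}
Table~\ref{tab} compares our bounds with the earlier ones.

\paragraph{Full rankings.} For every $\varepsilon\in[0,1]$, the least utilitarian distortion of a deterministic rule with metric distortion at most $3+\varepsilon$ is
\[
\Theta\left(\frac{m\log(2+\varepsilon2^m)}{\varepsilon+2^{-m}}\right)
\]
(Theorem~\ref{thm:det}). So the constant $9$ can be lowered to $3$ while keeping the bound $O(m^2/\varepsilon)$. Even metric distortion exactly $3$ is compatible with a utilitarian guarantee that does not depend on the number of agents, but this guarantee must be exponential in $m$. For randomized rules, the case $t=m$ of Theorem~\ref{thm:rand} brings the metric guarantee of~\cite{GLS23} below $3$ and removes the logarithm from the utilitarian one.

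\paragraph{Top-$t$ preferences.} For deterministic rules and $t\le m-2$, bounded utilitarian distortion is possible exactly when $D\ge2(m-t)+1$, and we find its order for every such $D$ (Theorem~\ref{thm:dett}).

For randomized rules, the answer is $\Theta(m/\sqrt t+(m/t)^{3/2}/\sqrt D)$ for all $t$ and all $D\ge3-t/(120m)$ (Theorems~\ref{thm:rand} and~\ref{thm:randlb}). For constant $D$, the lower bound $\Omega(\max\{(m/t)^{3/2},\sqrt m\})$ of~\cite{GLS23} is therefore tight when $t=O(\sqrt m)$ or $t=\Omega(m)$, and not tight in between. The term $m/\sqrt t$ is forced by \emph{any} finite metric distortion. The same bounds hold for budgets that give up any fixed fraction of the best possible improvement over $3$ (Corollary~\ref{cor:mix}). We do not determine the randomized trade-off closer to the optimal metric distortion than this.

\subsection{Related Work}
Procaccia and Rosenschein~\cite{PR06} introduced utilitarian distortion. The deterministic bound $\Theta(m^2)$ comes from~\cite{CP11,CNPS17}. For randomized rules, Boutilier et al.~\cite{BCHLPS15} proved the lower bound $\Omega(\sqrt m)$, and Ebadian et al.~\cite{EKPS22} matched it using the stable lotteries of Cheng et al.~\cite{CJMW20}.

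Metric distortion is due to Anshelevich et al.~\cite{ABEPS18}. Their deterministic lower bound of $3$ was matched by Gkatzelis, Halpern, and Shah~\cite{GHS20}, and later by the veto rules of Kizilkaya and Kempe~\cite{KK22,KK23}. For randomized rules, Charikar and Ramakrishnan~\cite{CR22} proved the lower bound $2.1126$, and Charikar et al.~\cite{CRWW24} gave the first constant below $3$. Recent preprints lower the upper bound to $2.5$~\cite{Fra26,Ye26}, $2.1441$~\cite{Sha26}, and $2.1248$~\cite{CFHRWY26}. These guarantees concern the metric model alone.

With top-$t$ ballots, the optimal deterministic metric distortion is $\Theta(m/t)$~\cite{Kem20,AFP22}, and the optimal randomized utilitarian distortion is $\Theta(\max\{m/t,\sqrt m\})$~\cite{BHLS22}. Gross, Anshelevich, and Xia~\cite{GAX17} showed that randomized rules have metric distortion at least $3-2/\lfloor m/t\rfloor$ for $t<m/2$. Our saving of $\Omega(t/m)$ over $3$ thus has the right order.

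We use several ideas from this literature. Pruning alternatives with few first places, and letting agents choose only from a truncated part of their ballots, both come from~\cite{GLS23}. Our veto process adapts that of~\cite{KK23}. The inequalities of Lemma~\ref{lem:tri} are standard and underlie the biased metrics of~\cite{CR22}. Responding to an adversary by means of its own distribution over alternatives is the idea behind stable lotteries~\cite{CJMW20}. Linear programs for the best distribution on a given profile appear in~\cite{BCHLPS15,GKM17}.

\section{Preliminaries}
There is a set $\ags$ of $n$ agents and a set $\alts$ of $m\ge2$ alternatives. We write $\E_i$ for the average over agents, and $\E_i[\,\cdot\,;\ags']$ for the same average with the terms outside $\ags'$ replaced by zero. Weights on alternatives are extended additively to sets. All constants in asymptotic notation are absolute.

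\paragraph{Preference profile.} Agent $i$ submits an ordered list $T_i$ of her top $t$ alternatives. Full rankings correspond to $t=m$, and $t=m-1$ carries the same information. For $Y\in T_i$, let $B_i(Y)$ be the set of alternatives listed before $Y$. We write $Y\succeq_i Z$ if $Y=Z$, or if $Y\in T_i$ and $Z\notin B_i(Y)$. The \emph{supporters} of $Y$ are the agents who list it first, and the \emph{share} $\pi(Y)$ is the fraction of agents who support it.

\paragraph{Voting rule.} A rule maps each profile, with any number of agents, to a distribution $p$ over $\alts$. It is deterministic if $p$ is always a point mass. Costs and welfare are extended to distributions by taking expectations.

\subsection{Metric Framework}
A pseudometric $d$ on $\ags\cup\alts$ is consistent with the profile if $Y\succeq_iZ$ implies $d(i,Y)\le d(i,Z)$. Let $\SC(Y)=\E_i\,d(i,Y)$. The metric distortion of $p$ is the least $D$ such that $\SC(p)\le D\min_Y\SC(Y)$ for all consistent $d$.

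Given $d$ and an alternative $O$ of minimum cost, we write
\[
r_i=d(i,O),\qquad x_Y=d(Y,O),\qquad \OPT=\E_i\,r_i,\qquad \exc(Y)=\SC(Y)-\OPT .
\]

\begin{lemma}\label{lem:tri}
If $Y\succeq_iZ$, then $d(i,Y)-r_i\le x_Z$ and $x_Y\le2r_i+x_Z$. Consequently, $\exc(Y)\le x_Y$ for all $Y$, and $\sum_Y\pi(Y)x_Y\le2\,\OPT$.
\end{lemma}
\begin{proof}
We have $d(i,Y)\le d(i,Z)\le r_i+x_Z$ and $x_Y\le r_i+d(i,Y)$. For the first consequence, take $Z=Y$ and average over $i$. For the second, let $Y$ be the first choice of $i$, take $Z=O$, and average.
\end{proof}

\subsection{Utilitarian Framework}
A utility profile gives each agent a function $u_i\colon\alts\to\mathbb R_{\ge0}$ with $u_i(\alts)=1$. It is consistent if $Y\succeq_iZ$ implies $u_i(Y)\ge u_i(Z)$. Let $\SW(Y)=\E_i\,u_i(Y)$. The utilitarian distortion of $p$ is the least $U$ such that $U\cdot\SW(p)\ge\max_Y\SW(Y)$ for all consistent utilities. Each supporter of $X$ values it at $1/m$ or more, and no welfare exceeds $1$. Hence
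\begin{equation}\label{eq:share}
\text{the utilitarian distortion of an alternative $X$ is at most } m/\pi(X).
\end{equation}

In either framework, the distortion of a rule is the supremum over profiles of the distortion of its output. We write $\Ud_{m,t}(D)$ and $\Ur_{m,t}(D)$ for the infimum of the utilitarian distortion over deterministic and randomized top-$t$ rules with metric distortion at most $D$. The infimum is $\infty$ if there is no such rule.

We use two known lower bounds. Every deterministic rule has utilitarian distortion $\Omega(m^2)$~\cite{CNPS17}, and every randomized rule has utilitarian distortion $\Omega(\sqrt m)$~\cite{BCHLPS15}. Both hold for full rankings, and hence for every $t$.

\section{A Deterministic Voting Rule}
With full rankings, no deterministic rule has metric distortion below $3$~\cite{ABEPS18}. To describe the trade-off from this point on, let
\[
\Phi(m,\varepsilon)=\max_{\ell\in\{1,\dots,m\}}\frac{\ell}{\varepsilon+2^{\ell-m}} .
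\]

\begin{theorem}\label{thm:det}
For every $\varepsilon\in[0,1]$, we have $\frac1{32}m\,\Phi(m,\varepsilon)\le\Ud_{m,m}(3+\varepsilon)\le4m\,\Phi(m,\varepsilon)$. Hence
\[
\Ud_{m,m}(3+\varepsilon)=\Theta\left(\frac{m\log(2+\varepsilon2^m)}{\varepsilon+2^{-m}}\right).
\]
This is $\Theta(m2^m)$ for $\varepsilon=0$ and $\Theta(m^2/\varepsilon)$ for $2^{-m/2}\le\varepsilon\le1$. For $D\ge4$, we have $\Ud_{m,m}(D)=\Theta(m^2)$.
\end{theorem}

Only the first claim needs a separate proof. Indeed, with $y=\varepsilon2^m$, the $\ell$-th term of $\Phi$ is within a factor $2$ of $2^m\ell/\max\{y,2^\ell\}$. Up to a constant factor, this is largest at $\ell=\lfloor\log_2\max\{2,y\}\rfloor$, which gives the closed form. The claim for $D\ge4$ follows from the case $\varepsilon=1$ and the general bound $\Omega(m^2)$.

\subsection{Tail-Pruned Veto}
By~\eqref{eq:share}, it is enough to elect an alternative with a large share, so we discard those with small shares. The analysis in~\cite{GLS23} pays one factor of about $3$ for discarding and another for electing. We analyze the two steps together. The loss caused by the supporters of discarded alternatives is then offset by a gain from the supporters of the winner.

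We describe the election step for every $t$, since it is needed again in Section~\ref{sec:dett}. Let $s=\max\{1,m-t\}$. Let $H$ be a set of alternatives with positive shares such that every ballot lists a member of $H$. The procedure $\mathsf{Veto}(H)$ runs in continuous time.
\begin{itemize}
\item The initial score of $Y\in H$ is the fraction of agents whose favorite member of $H$ is $Y$. A member of $H$ is \emph{alive} while its score is positive.
\item Agent $i$ lowers, at rate $1/n$ each, the scores of all alive alternatives outside $T_i$. If there are none, she lowers the score of the last alive alternative in $T_i$ at rate $1/n$.
\item The winner is any alternative that stays alive until the process ends.
\end{itemize}
The rates change at most $m$ times, so the process can be simulated in polynomial time.

\begin{lemma}\label{lem:veto}
Let $X$ be the winner of $\mathsf{Veto}(H)$ and let $\eta=1-\pi(H)$. For any consistent metric, the number $\mu=\min_{Y\in H}x_Y$ satisfies $(1-\eta)\mu\le2\,\OPT$ and
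\[
\exc(X)\le2s\,\OPT+\big(1-\pi(X)-s(1-\eta)\big)\mu .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tri}, $(1-\eta)\mu\le\sum_{Y\in H}\pi(Y)x_Y\le2\,\OPT$.

The scores sum to $1$ at the start, and their sum falls at a rate between $1$ and $s$. So the process ends at a time $L\in[1/s,1]$. At each earlier moment, agent $i$ is lowering the score of some $Z\in H$ with $X\succeq_iZ$. If $X\notin T_i$, we can take $Z=X$, and otherwise any alternative that she is lowering will do. Lemma~\ref{lem:tri} gives
\[
d(i,X)-r_i\le\mu+(x_Z-\mu).
\]
If $i$ supports $X$, the left side is at most $0$, so the first $\mu$ on the right can be dropped.

Let $Y_i$ be the favorite of $i$ in $H$, and average over agents and time. Every $x_Z-\mu$ is nonnegative, and no score falls by more than its initial value. Therefore
\[
\exc(X)\le(1-\pi(X))\mu+\frac1L\,\E_i[x_{Y_i}-\mu]\le(1-\pi(X))\mu+s\,\E_i[x_{Y_i}-\mu].
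\]
Since $Y_i\succeq_iZ$ for all $Z\in H$, Lemma~\ref{lem:tri} gives $x_{Y_i}\le2r_i+\mu$. For the $1-\eta$ fraction of agents whose first choice is in $H$, it gives $x_{Y_i}\le2r_i$. Hence $\E_i[x_{Y_i}-\mu]\le2\,\OPT-(1-\eta)\mu$, and the lemma follows.
\end{proof}

\begin{definition}[Tail-Pruned Veto]
Given full rankings and $\varepsilon\in[0,1]$, sort the alternatives so that $\pi(X_1)\ge\dots\ge\pi(X_m)$, and let $\eta_j=\sum_{l>j}\pi(X_l)$. Take the smallest $j\ge1$ such that
\begin{equation}\label{eq:stop}
\eta_j-\pi(X_j)\le\frac\varepsilon2(1-\eta_j),
\end{equation}
and return the winner of $\mathsf{Veto}(\{X_1,\dots,X_j\})$.
\end{definition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:det}]
The index $j$ exists because $\eta_m=0$. Let $\ell=m-j+1$. Condition~\eqref{eq:stop} fails at every $l$ with $1\le l<j$. So $\eta_l>\pi(X_l)$ for these $l$, which means that $\eta_l>\eta_{l-1}/2$. As $\eta_0=1$, we get $\eta_{j-1}\ge2^{1-j}=2^{\ell-m}$.

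We also have $\eta_{j-1}\ge\varepsilon/3$. This is clear for $j=1$, and otherwise it follows from $\eta_{j-1}>\frac\varepsilon2(1-\eta_{j-1})$. Since $\pi(X_j)$ is the largest of the $\ell$ terms of $\eta_{j-1}$,
\[
\pi(X_j)\ge\frac{\eta_{j-1}}\ell\ge\frac{\varepsilon+2^{\ell-m}}{4\ell}\ge\frac1{4\Phi(m,\varepsilon)}>0 .
\]
The winner $X$ has $\pi(X)\ge\pi(X_j)$, so~\eqref{eq:share} gives the utilitarian bound. Lemma~\ref{lem:veto} with $s=1$ gives the metric bound:
\[
\exc(X)\le2\,\OPT+(\eta_j-\pi(X_j))\mu\le2\,\OPT+\frac\varepsilon2(1-\eta_j)\mu\le(2+\varepsilon)\OPT .\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}
The rule keeps adding alternatives as long as the tail outweighs the last one added. The next profile shows that no rule can stop substantially earlier.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:det}]
Fix $\ell\in\{1,\dots,m-1\}$ and let $k=m-\ell$. Choose a rational $a\in(\varepsilon/2,\,\varepsilon/2+2^{-m}]$, so that $a\le3/4$. For $j\le k$, give $X_j$ the share $(1-a)2^{-j}$. Divide the remainder equally among $X_{k+1},\dots,X_m$. After her first choice, each agent ranks the other alternatives by decreasing index. For $j\le k$, we have
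\[
\eta_j:=\sum_{l>j}\pi(X_l)=a+(1-a)2^{-j}=a+\pi(X_j).
\]

We claim that each $X_j$ with $j\le k$ has metric distortion above $3+\varepsilon$. Take a star with $j$ rays. Put $X_{j+1},\dots,X_m$ and their supporters at the center. On ray $l\le j$, put the supporters of $X_l$ at distance $1$ from the center and $X_l$ at distance $2$. Along her ranking, a central agent sees the distances $0,\dots,0,2,\dots,2$, and any other agent sees $1,\dots,1,3,\dots,3$. So this metric is consistent. We have $\SC(X_m)=1-\eta_j$ and
\[
\SC(X_j)=\pi(X_j)+3\big(1-\eta_j-\pi(X_j)\big)+2\eta_j=3(1-\eta_j)+2a .
\]
The ratio is at least $3+2a>3+\varepsilon$, as claimed.

A rule with metric distortion at most $3+\varepsilon$ must therefore return some $X\in\{X_{k+1},\dots,X_m\}$. Its share is $\pi(X)=\eta_k/\ell\le2(\varepsilon+2^{\ell-m})/\ell$. Give the supporters of $X$ uniform utilities, and give every other agent utility $1$ for her first choice. Then $\SW(X)=\pi(X)/m$ and $\SW(X_1)\ge(1-a)/2\ge1/8$. So the utilitarian distortion is at least
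\[
\frac{m}{16}\cdot\frac{\ell}{\varepsilon+2^{\ell-m}} .
\]
It remains to note that the term $\ell=m$ of $\Phi$ is at most twice the term $\ell=m-1$.
\end{proof}

\section{A Randomized Voting Rule}
Our randomized rule and its analysis are the same for all ballot lengths, so we fix any $t\in\{1,\dots,m\}$ in this section.

\begin{definition}[Budgeted Minimax]
Given a profile and a budget $D$, return a distribution of least utilitarian distortion among those with metric distortion at most $D$ on that profile.
\end{definition}

For rational $D$, this takes polynomial time. We maximize $\alpha$ over pairs $(p,\alpha)$ subject to $\SC(p)\le D\cdot\SC(Y)$ and $\SW(p)\ge\alpha\,\SW(Y)$. The constraints range over all $Y$, all consistent pseudometrics with values in $[0,1]$, and all consistent utilities. They are linear in $(p,\alpha)$, and a violated one can be found by solving $2m$ linear programs, so the ellipsoid method applies. What has to be proved is that this program is feasible and has a large value.

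\begin{theorem}\label{thm:rand}
For every $D\ge3-\frac t{120m}$, Budgeted Minimax is well defined, has metric distortion at most $D$, and has utilitarian distortion
\[
O\left(\frac m{\sqrt t}+\frac{(m/t)^{3/2}}{\sqrt D}\right).
\]
\end{theorem}

Fix a profile. A \emph{metric scenario} is a consistent metric with $\OPT=1/2$, together with an alternative $O$ of minimum cost. A \emph{utility scenario} is a consistent utility profile together with an alternative $O'$ of maximum welfare. A \emph{mixture} is a finitely supported distribution over scenarios of one kind. A bar denotes the expectation over the relevant mixture, and $W$ denotes the expected maximum welfare. The next lemma lets us choose our distribution after seeing both mixtures.

\begin{lemma}\label{lem:minimax}
Suppose that for every metric mixture and every utility mixture, some distribution $p$ satisfies $\bexc(p)\le(D-1)/2$ and $\bSW(p)\ge W/U$. Then some distribution has metric distortion at most $D$ and utilitarian distortion at most $U$.
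\end{lemma}
\begin{proof}
Each scenario defines an affine function of $p$, either $\exc(p)-(D-1)/2$ or $\SW(O')/U-\SW(p)$. By hypothesis, every finite convex combination of these functions is nonpositive at some $p$. By the minimax theorem, any finitely many of them are nonpositive at a common $p$. By compactness, all of them are.

This gives the utilitarian bound. After scaling, it also gives the metric bound whenever $\OPT>0$. If $\OPT=0$, add $\delta$ to every distance between distinct points and let $\delta\to0$.
\end{proof}

Fix the two mixtures. Let $\nu$ and $\xi$ be the distributions of $O$ and $O'$, and let $\omega$ be the uniform distribution on $\alts$. Note that $\E_i[2\bar r_i]=1$. Given nonnegative weights $\lambda$ on $\alts$ and a depth $y>0$, we truncate the ballot of agent $i$ to
\[
P_i(y)=\{Y\in T_i:\lambda(B_i(Y))<y\}.
\]
This is a nonempty prefix of $T_i$, and
\begin{equation}\label{eq:prefix}
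P_i(y)=T_i\qquad\text{or}\qquad\lambda(P_i(y))\ge y .
\end{equation}
The next two subsections use two different choices of $\lambda$.

\subsection{Metric Distortion Guarantees}
Moving down a ballot is cheap as long as few first choices and few likely optima are passed.

\begin{lemma}\label{lem:depth}
If $Y\in T_i$ and $\pi(B_i(Y))\le1/4$, then
\[
\bar d(i,Y)-\bar r_i\le\tfrac43\nu(B_i(Y))\qquad\text{and}\qquad\bar x_Y\le2\bar r_i+\tfrac43\nu(B_i(Y)).
\]
\end{lemma}
\begin{proof}
In each scenario, let $Z$ minimize $x_Z$ outside $B_i(Y)$. If $O\notin B_i(Y)$, then $x_Z=0$. In any case, $\frac34x_Z\le\sum_X\pi(X)x_X\le1$ by Lemma~\ref{lem:tri}. Now apply Lemma~\ref{lem:tri} to $Y\succeq_iZ$ and take expectations.
\end{proof}

An expected excess of $1$ corresponds to metric distortion $3$. We first save $\Omega(t/m)$ on this value, and later spend part of the saving on welfare.

\begin{lemma}\label{lem:slack}
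Some alternative $Y$ has $\bexc(Y)\le1-\frac t{132m}$.
\end{lemma}
\begin{proof}
Let $\kappa=\min_Y\bexc(Y)$. We may assume that $\kappa\ge11/12$. Take
\[
\lambda=\nu+\tfrac14\pi+\tfrac14\omega,\qquad\tau=\frac t{16m},\qquad P_i=P_i(\tau).
\]
Since $\lambda(T_i)\ge t/(4m)$, property~\eqref{eq:prefix} gives $\lambda(P_i)\ge\tau$. Every $Y\in P_i$ has $\pi(B_i(Y))<4\tau\le1/4$, so Lemma~\ref{lem:depth} applies to it.

Let $\beta(Y)$ be the fraction of agents with $Y\in P_i$. For these agents $\bar d(i,Y)-\bar r_i\le\frac43\tau\le\frac1{12}$, and for the others $\bar d(i,Y)-\bar r_i\le\bar x_Y$. As $\bar x_Y\ge\bexc(Y)\ge11/12$, we get
\[
\kappa\le\bexc(Y)\le\bar x_Y-\beta(Y)\left(\bar x_Y-\tfrac1{12}\right)\le\bar x_Y-\tfrac56\beta(Y).
\]
Put $g_i=2\bar r_i-\kappa$, so that $\E_i\,g_i=1-\kappa$. By Lemma~\ref{lem:depth},
\[
\tfrac56\beta(Y)\le g_i+\tfrac43\lambda(B_i(Y))\qquad\text{for all }Y\in P_i .
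\]
Taking $Y$ to be the first choice of $i$ shows that $g_i>0$. Now
\begin{align*}
\frac32=\lambda(\alts)\ge\E_i\sum_{Y\in P_i}\frac{\lambda(Y)}{\beta(Y)}
&\ge\frac56\,\E_i\sum_{Y\in P_i}\frac{\lambda(Y)}{g_i+\frac43\lambda(B_i(Y))}
\ge\frac56\,\E_i\int_0^\tau\frac{dy}{g_i+\frac43y}\\
&=\frac58\,\E_i\ln\left(1+\frac t{12m\,g_i}\right)
\ge\frac58\ln\left(1+\frac t{12m(1-\kappa)}\right).
\end{align*}
The first inequality exchanges the order of summation. The third compares a left Riemann sum of a decreasing function on $[0,\lambda(P_i)]$ with its integral. The last is Jensen's inequality. Since $e^{12/5}<12$, it follows that $t/(12m(1-\kappa))<11$.
\end{proof}

\subsection{Utilitarian Distortion Guarantees}
To obtain high welfare, each agent nominates the alternative of largest expected \emph{social} welfare in a prefix of her ballot. An agent who contributes more to $W$ may look deeper. The average depth is only $O(t/m)$, which keeps the metric cost low.

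\begin{lemma}\label{lem:welfare}
For every $\Lambda\ge1$, some distribution $p$ satisfies
\[
\bexc(p)\le\Lambda\left(1+\frac{5t}{3m}\right)\qquad\text{and}\qquad
\frac W{\bSW(p)}\le88\,\frac m{\sqrt t}+46\,\frac{(m/t)^{3/2}}{\sqrt\Lambda}.
\]
\end{lemma}
\begin{proof}
Let $a_i\in[0,1]$ be the expectation of $u_i(O')$, so that $W=\E_i\,a_i$. Take
\[
\lambda=\nu+\pi+\xi+\omega,\qquad K=\max\left\{4,\frac{Wm}t\right\},\qquad y_i=\max\left\{\frac t{4m},\frac{a_i}K\right\},\qquad P_i=P_i(y_i).
\]
Let $Y_i$ maximize $\bSW$ over $P_i$, and put $v_i=\bSW(Y_i)$. This number is positive because $P_i$ contains the first choice of $i$. Choose weights $w_i\in[0,\Lambda]$ with $\E_i\,w_i=1$ that maximize $V=\E_i[w_iv_i]$. The distribution $p$ picks agent $i$ with probability $w_i/n$ and returns $Y_i$. Thus $\bSW(p)=V$.

\medskip\noindent\emph{Step 1: the metric bound.}
We have $y_i\le1/4$ and $\E_i\,y_i\le\frac t{4m}+\frac WK\le\frac{5t}{4m}$. Both $\pi(B_i(Y_i))$ and $\nu(B_i(Y_i))$ are less than $y_i$. By Lemmas~\ref{lem:tri} and~\ref{lem:depth},
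\[
\bexc(p)\le\Lambda\,\E_i\,\bar x_{Y_i}\le\Lambda\,\E_i\left[2\bar r_i+\tfrac43y_i\right]\le\Lambda\left(1+\frac{5t}{3m}\right).
\]

\medskip\noindent\emph{Step 2: a floor on the welfare.}
Let $S_i=\sum_{Y\in P_i}\lambda(Y)\bar u_i(Y)$. Since $v_i\ge\bSW(Y)=\E_j\,\bar u_j(Y)$ for all $Y\in P_i$,
\begin{equation}\label{eq:key}
\E_i\frac{S_i}{v_i}\le\sum_{Y:\,\bSW(Y)>0}\lambda(Y)\,\frac{\E_i\,\bar u_i(Y)}{\bSW(Y)}\le4 .
\end{equation}
We claim that $S_i\ge t/(8m^2)$. If $\bar u_i(P_i)\ge1/2$, then $S_i\ge1/(2m)$, because $\lambda(Y)\ge1/m$ for all $Y$. Otherwise, some alternative outside $P_i$ has $\bar u_i$-value at least $1/(2m)$, and hence so does every member of $P_i$. By~\eqref{eq:prefix} we have $\lambda(P_i)\ge t/(4m)$, and the claim follows. Equal weights are feasible, so~\eqref{eq:key} and Jensen's inequality give
\begin{equation}\label{eq:floor}
V\ge\E_i\,v_i\ge\frac1{\E_i[1/v_i]}\ge\frac t{32m^2}.
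\end{equation}

\medskip\noindent\emph{Step 3: two kinds of agents.}
Let $\ags_1=\{i:S_i\ge a_i^2/(2K)\}$ and $\ags_2=\ags\setminus\ags_1$. Consider $i\in\ags_2$. Then $a_i>0$, and we let $P'=P_i(a_i/K)\subseteq P_i$. For $Y\in T_i$, we have $u_i(Y)\ge u_i(O')$ unless $O'\in B_i(Y)$. As utilities are at most $1$, every $Y\in P'$ satisfies
\[
\bar u_i(Y)\ge a_i-\xi(B_i(Y))\ge a_i-a_i/K\ge a_i/2 .
\]
So $S_i\ge\lambda(P')a_i/2$. Because $i\notin\ags_1$, this forces $\lambda(P')<a_i/K$, and then $P'=T_i$ by~\eqref{eq:prefix}. Thus all $t$ listed alternatives have $\bar u_i$-value at least $a_i/2$. It follows that $S_i\ge ta_i/(2m)$ and $a_i\le2/t$. Inequality~\eqref{eq:key} now yields
\begin{equation}\label{eq:three}
\E_i\left[\frac{a_i^2}{v_i};\ags_1\right]\le8K,\qquad
\E_i\left[\frac{a_i}{v_i};\ags_2\right]\le\frac{8m}t,\qquad
\E_i\left[\frac{a_i^2}{v_i};\ags_2\right]\le\frac{16m}{t^2}.
\end{equation}

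\medskip\noindent\emph{Step 4: comparing $V$ with $W$.}
Let $\ags_3=\{i:v_i>V\}$. This set contains less than a $1/\Lambda$ fraction of the agents. Otherwise, spreading all the weight evenly over it would be feasible and would give more than $V$. So some feasible weights equal $\Lambda$ throughout $\ags_3$, which shows that $\E_i[v_i;\ags_3]\le V/\Lambda$.

We now apply~\eqref{eq:three}, using the Cauchy--Schwarz inequality for the first and third bounds:
\[
\E_i[a_i;\ags_1]\le\sqrt{8KV},\qquad
\E_i[a_i;\ags_2\setminus\ags_3]\le\frac{8mV}t,\qquad
\E_i[a_i;\ags_2\cap\ags_3]\le\frac4t\sqrt{\frac{mV}\Lambda}.
\]
The left sides add up to $W$. By the choice of $K$ and the AM--GM inequality,
\[
\sqrt{8KV}\le\sqrt{32V}+\sqrt{8WmV/t}\le\sqrt{32V}+\frac W2+\frac{4mV}t .
\]
Adding the three bounds, dividing by $V$, and using~\eqref{eq:floor}, we obtain
\[
\frac W{2V}\le\sqrt{\frac{32}V}+\frac{12m}t+\frac4t\sqrt{\frac m{\Lambda V}}
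\le44\,\frac m{\sqrt t}+23\,\frac{(m/t)^{3/2}}{\sqrt\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
We verify the hypothesis of Lemma~\ref{lem:minimax}. If $D\ge7$, apply Lemma~\ref{lem:welfare} with $\Lambda=D/7$. Then $\bexc(p)\le8D/21\le(D-1)/2$, and the welfare bound has the required order.

If $D<7$, put probability $499/500$ on the alternative from Lemma~\ref{lem:slack}, and probability $1/500$ on the distribution from Lemma~\ref{lem:welfare} with $\Lambda=1$. The expected excess is at most
\[
1-\left(\frac{499}{500\cdot132}-\frac5{500\cdot3}\right)\frac tm=1-\frac{279}{66000}\cdot\frac tm\le1-\frac t{240m}\le\frac{D-1}2 .
\]
The welfare bound of Lemma~\ref{lem:welfare} worsens by a factor of at most $500$. Since $D<7$, it again has the required order.
\end{proof}

We have not optimized the constants. Smaller budgets can be reached by mixing two rules, as in~\cite{GLS23}.

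\begin{corollary}\label{cor:mix}
If some randomized top-$t$ rule has metric distortion $\rho<3$, then for every $\varepsilon\in(0,1]$,
\[
\Ur_{m,t}\big(\rho+\varepsilon(3-\rho)\big)=O\left(\frac1\varepsilon\left(\frac m{\sqrt t}+\Big(\frac mt\Big)^{3/2}\right)\right).
\]
\end{corollary}
\begin{proof}
Run Budgeted Minimax with $D=3$ with probability $\varepsilon$, and run the given rule otherwise. Social cost and welfare are linear in the distribution, and welfare is nonnegative.
\end{proof}

\section{Partial Ordinal Preferences (Top-$t$)}
It remains to treat deterministic rules on incomplete ballots, and to show that Theorem~\ref{thm:rand} is tight.

\subsection{Deterministic Rules with Top-$t$ Preferences}\label{sec:dett}
Once ballots omit two or more alternatives, the exponential growth in Theorem~\ref{thm:det} disappears. The reason is that for $s\ge2$, Lemma~\ref{lem:veto} lets us discard half of the total share at no cost.

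\begin{theorem}\label{thm:dett}
Let $s=m-t\ge2$. Then $\Ud_{m,t}(D)=\infty$ for $D<2s+1$, and for every $\varepsilon\ge0$,
\[
\Ud_{m,t}(2s+1+\varepsilon)=\Theta\left(m^2+\frac{mst}{1+\varepsilon}\right).
\]
\end{theorem}
\begin{proof}
Let $\gamma=\frac{2+\varepsilon}{2s+2+\varepsilon}$, so that $\frac{2s}{1-\gamma}-1=2s+1+\varepsilon$.

\medskip\noindent\emph{Upper bound.}
Let $\theta=\min\{\frac1{2m},\frac\gamma t\}$ and $H=\{Y:\pi(Y)\ge\theta\}$. If $|H|>s$, then every ballot lists a member of $H$, and we return the winner $X$ of $\mathsf{Veto}(H)$. Here $\eta\le m\theta\le1/2$, so $s(1-\eta)\ge1$. Lemma~\ref{lem:veto} gives $\exc(X)\le2s\,\OPT$.

If $|H|\le s$, we return an alternative $X$ of largest share. The $t$ smallest shares add up to at most $t\theta\le\gamma$, so $\pi(X)\ge(1-\gamma)/s$. The supporters of $X$ have $d(i,X)\le r_i$, so Lemma~\ref{lem:tri} gives
\[
\exc(X)\le(1-\pi(X))x_X\le\frac{2(1-\pi(X))}{\pi(X)}\,\OPT .
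\]
The metric distortion is thus at most $2/\pi(X)-1\le2s+1+\varepsilon$.

In both cases $\pi(X)\ge\theta$. By~\eqref{eq:share}, the utilitarian distortion is at most $m/\theta\le2m^2+mt+\frac{2mst}{2+\varepsilon}$.

\medskip\noindent\emph{Lower bound.}
Suppose that $\pi(X)>0$ and that only the supporters of $X$ list it. On the real line, put $X$ at $1$, its supporters at $1/2$, and everything else at $0$. This metric is consistent, and it shows that $X$ has metric distortion at least $2/\pi(X)-1$.

First take the following profile from~\cite{GLS23}. There are $s+1$ alternatives of share $1/(s+1)$, and the other $t-1$ fill the rest of every ballot. A rule with metric distortion below $2s+1$ cannot return any of the former. The latter have zero welfare when agents value only their first choices. This proves the first claim.

For the second claim, the general bound $\Omega(m^2)$ suffices if $t\le2$, so let $t\ge3$. Choose a rational $\eta$ with $\gamma<\eta<\min\{1,2\gamma\}$. Take $s$ \emph{heavy} alternatives of share $(1-\eta)/s$, take $t-1$ \emph{light} alternatives of share $\eta/(t-1)$, and let $Z$ be the remaining alternative. After her first choice, each agent lists $Z$ and then $t-2$ further light alternatives.

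Every heavy alternative has metric distortion at least $\frac{2s}{1-\eta}-1>2s+1+\varepsilon$, and $Z$ has unbounded utilitarian distortion. So we may assume that the rule returns a light alternative $X$. Give its supporters uniform utilities, and let every other agent split her utility equally between her first choice and $Z$. Then $\SW(X)=\frac\eta{(t-1)m}$, while $\SW(Z)\ge(1-\pi(X))/2\ge1/4$. The utilitarian distortion is at least $\frac{m(t-1)}{8\gamma}=\Omega(\frac{mst}{1+\varepsilon})$. Together with the bound $\Omega(m^2)$, this completes the proof.
\end{proof}

\subsection{Randomized Rules with Top-$t$ Preferences}
We use one profile for each term in Theorem~\ref{thm:rand}. The first adapts the lower bound of~\cite{BCHLPS15}, placing much of the utility on alternatives that nobody lists. The second modifies a construction of~\cite{GLS23} and improves its dependence on the budget from $1/D$ to $1/\sqrt D$.

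\begin{theorem}\label{thm:randlb}
For every $1\le t\le m$ and every finite $D\ge1$,
\[
\Ur_{m,t}(D)=\Omega\left(\frac m{\sqrt t}+\frac{(m/t)^{3/2}}{\sqrt D}\right).
\]
\end{theorem}
\begin{proof}
Let $k=\lfloor m/3\rfloor$. If $t>k$, both terms are $O(\sqrt m)$, and the general bound $\Omega(\sqrt m)$ applies. So let $t\le k$, and partition $\alts$ into $F$, $G$, and $J$ with $|F|=|G|=k\le|J|$. Order each of $F$ and $G$ cyclically, and call a run of consecutive members a \emph{window}. Nobody will list a member of $J$.

Fix a rule with metric distortion at most $D$. It gives probability $0$ to any alternative that nobody lists, since that alternative could be at distance $1$ while all other points coincide.

\medskip\noindent\emph{The first term.}
Choose $G'\subseteq G$ of size $q=\lceil k/\sqrt t\rceil\le2k/\sqrt t$. For each $Y\in G'$ and each of the $k$ starting points in $F$, one agent lists $Y$ followed by the window of length $t-1$ that starts there. Let $p$ be the output of the rule, and pick $X\in G'$ with $p(X)\le1/q$.

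Give the supporters of $X$ utility $1$ for $X$. Let every other agent spread her utility uniformly over $T_i\cup J$, so that each of her values is at most $1/k$. Then $\SW(X)=1/q$. Every other member of $G'$ has welfare at most $1/(qk)\le t/k^2$, and every member of $F$ has welfare at most $t/k^2$. Hence $\SW(p)\le1/q^2+t/k^2\le2t/k^2$. The utilitarian distortion is at least
\[
\frac{k^2}{2tq}\ge\frac k{4\sqrt t}.
\]

\medskip\noindent\emph{The second term.}
Let $\varphi=1/\lceil2\sqrt{Dk/t}\rceil$, so that $\frac13\sqrt{t/(Dk)}\le\varphi\le\frac12\sqrt{t/(Dk)}$. A $\varphi$ fraction of the agents list windows of length $t$ in $G$, and the others list windows of length $t$ in $F$. Within each group, all starting points are equally frequent. Let $p$ be the output of the rule.

On the real line, put $G$ at $1$, the first group of agents at $1/2$, and everything else at $0$. This metric is consistent. The optimal cost is $\varphi/2$, and every member of $G$ costs at least $1/2$. Therefore $p(G)\le D\varphi$.

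Now fix $Z\in J$. Let agents in the first group spread their utility uniformly over $T_i\cup\{Z\}$, and let the others spread it uniformly over $T_i\cup J$. Then $\SW(Z)\ge\varphi/(2t)$. Members of $G$ have welfare at most $\varphi/k$, and members of $F$ have welfare at most $t/k^2$. Hence $\SW(p)\le D\varphi^2/k+t/k^2\le2t/k^2$. The utilitarian distortion is at least
\[
\frac{\varphi k^2}{4t^2}\ge\frac{(k/t)^{3/2}}{12\sqrt D}.\qedhere
\]
\end{proof}

Without a metric requirement, the optimal utilitarian distortion is $\Theta(\max\{m/t,\sqrt m\})$~\cite{BHLS22}. We can now say exactly when constant metric distortion comes at no asymptotic cost.

\begin{corollary}
Randomized top-$t$ rules can have metric distortion $O(1)$ together with utilitarian distortion $O(\max\{m/t,\sqrt m\})$ if and only if $t=\Omega(m)$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:rand}. For constant $D$, the bound of Theorem~\ref{thm:randlb} has order $\sqrt{m/t}\cdot(\sqrt m+m/t)$, which gives necessity.
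\end{proof}

\section{Discussion}
Theorems~\ref{thm:det} and~\ref{thm:dett} determine the deterministic trade-off, up to absolute constants, for every ballot length and every budget.

For randomized rules, one range remains open. Let $\rho_{m,t}$ be the optimal metric distortion of randomized top-$t$ rules. At the budget $\rho_{m,t}+\varepsilon(3-\rho_{m,t})$, Corollary~\ref{cor:mix} and Theorem~\ref{thm:randlb} differ by a factor $O(1/\varepsilon)$. They match for every fixed $\varepsilon>0$, but we do not know the behavior as $\varepsilon\to0$. In particular, we do not know whether exactly optimal metric distortion is compatible with utilitarian distortion $O(\sqrt m)$ for full rankings. The deterministic case shows that the last small improvement in metric distortion can be very expensive.

It would also be useful to have a simple sampling rule with the guarantees of Theorem~\ref{thm:rand}, since Budgeted Minimax is defined by a linear program.

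\end{document}
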